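\documentclass[10pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumerate,setspace}
\usepackage[title]{appendix}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the optimal policies of the capacitated stochastic inventory problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
We study periodic review inventory control with a fixed ordering cost and an order capacity $B$. Rossi, Chen and Tarim described the optimal policy under the ``continuous order property,'' which states that the inventory levels at which one orders form a half-line, and gave a nonstationary instance in which this property fails. We remove the hypothesis. For integer demand, the optimal policy always has an \emph{interrupted multi-$(s,S)$} form and, up to translation, every policy of this form is uniquely optimal for some instance. In particular, the largest possible number of ordering intervals is exactly $\lceil B/2\rceil$. We then show that the property also fails under i.i.d.\ demand, both over a finite horizon and over a discounted infinite horizon. The ordering region can be an arbitrary set of integers that is bounded above and contains a left half-line, and the property fails even for Poisson, normal, gamma and lognormal demand. Conversely, if the demand probabilities are nonincreasing on the positive integers, a modified $(s,S)$ policy is optimal over a discounted infinite horizon.
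\end{abstract}

\section{Introduction}

This paper deals with a single item that is reviewed periodically, faces random demand with full backordering, and is replenished at a fixed cost per order. When orders may be of any size, an $(s,S)$ policy is optimal \citep{Scarf}. When orders are capacitated but the fixed cost is zero, one orders as close to a base stock level as capacity permits \citep{FZ}. We are interested in the case in which both features are present.

The natural candidate in this case is the \emph{modified $(s,S)$ policy}, which orders as close to $S$ as possible whenever inventory is at most $s$. \cite{Wijngaard} and \cite{CL} showed that it need not be optimal. The latter authors proved that one orders at capacity below some level $X$ and does not order above some level $Y$. \cite{GS} generalised $K$-convexity and obtained a partial description of the policy between these levels. \cite{Chen} showed that the $X$--$Y$ band has width at most $B$ and persists over an infinite horizon. \cite{GT} proved that a threshold policy is optimal if only full orders are allowed. \cite{GS} also conjectured that the levels at which one orders always form a single interval. This \emph{continuous order property} was studied further by \cite{CS}.

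The work closest to ours is that of \cite{RCT}. They proved that a \emph{modified multi-$(s,S)$ policy} is optimal whenever the property holds. They also found a numerical counterexample with four periods and a different four-point demand law in each period. On the other hand, they saw no violation in 9720 instances with uniform, geometric, Poisson, normal, lognormal and gamma demand, and they asked which restrictions on demand guarantee the property. Their work leaves open what the optimal policy is when the property fails, and whether it can fail for stationary demand or for the standard distributions.

Our contributions are the following.
\begin{itemize}
\item For integer demand we determine, up to translation, exactly which policies can be optimal (Theorem~\ref{thm:char}). The continuous order property is not assumed, and a converse shows that the description cannot be refined.
\item We prove that a modified $(s,S)$ policy is optimal over a discounted infinite horizon when the demand probabilities are nonincreasing on the positive integers (Theorem~\ref{thm:pos}). This covers geometric demand, uniform demand on $\{0,\dots,b\}$, and Poisson demand with mean at most $2$.
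\item We disprove the conjecture for i.i.d.\ demand. The ordering region can have any finite pattern of gaps (Theorem~\ref{thm:sets}), and gaps occur for Poisson, normal, gamma and lognormal demand (Theorem~\ref{thm:clt}). For the stationary discounted problem, the property therefore holds for two of the six families tested by \cite{RCT} and can fail for the other four.
\end{itemize}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:band} sharpens the known convexity properties. Section~\ref{sec:policy} characterises the optimal policies. Section~\ref{sec:pos} gives sufficient conditions for the continuous order property, and Section~\ref{sec:neg} gives counterexamples. Section~\ref{sec:concl} concludes. Two longer proofs are placed in the appendices.

\section{Preliminaries on capacitated ordering}\label{sec:model}

Periods are numbered backwards, so that period $n$ is the first of $n$. The demands $d_n,\dots,d_1$ are independent and have finite means. An order of at most $B$ units costs $K>0$ and arrives at once. The unit holding and penalty costs are $h>0$ and $p>0$, and the discount factor is $\alpha\in(0,1]$. Write $z^{\pm}\triangleq\max\{\pm z,0\}$, $\ell(z)\triangleq hz^++pz^-$ and $L_n(y)\triangleq\E\,\ell(y-d_n)$. The optimal cost satisfies $C_0=0$ and
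\begin{equation}\label{eq:dp}
G_n(y)=L_n(y)+\alpha\,\E\,C_{n-1}(y-d_n),\qquad
C_n(x)=\min\Big\{G_n(x),\;K+\min_{x\le y\le x+B}G_n(y)\Big\}.
\end{equation}
For i.i.d.\ demand and $\alpha<1$ we also allow $n=\infty$. As is standard, $G_\infty$ and $C_\infty$ are then the pointwise limits of $G_n$ and $C_n$, and they satisfy \eqref{eq:dp}.

We omit the unit purchase cost $v\ge0$. After $C_n(x)$ is replaced by $C_n(x)+vx$, this cost only adds an affine term to $L_n$, which does not affect the proofs of our structural results. All our examples have $v=0$.

Every sequence of orders is feasible from every initial level. Hence, with $\Lambda\triangleq\sum_{0\le i<n}\alpha^i$,
\begin{equation}\label{eq:lip}
-p\Lambda(y'-y)\le G_n(y')-G_n(y)\le h\Lambda(y'-y)\qquad(y\le y'),
\end{equation}
and the same bounds hold for $C_n$. Moreover, $G_n(y)\ge L_n(y)\to\infty$ as $y\to\infty$.

In the \emph{real model}, demands, levels and orders are real numbers. In the \emph{integer model} they are integers, demands are nonnegative, and $B$ is an integer.

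\begin{lemma}\label{lem:int}
If the demands and $B$ are integers, the two models have the same $G_n$, $C_n$ and $\min_{[x,x+B]}G_n$ at integer levels.
\end{lemma}
\begin{proof}
In the real model $L_n$ is affine on each $[i,i+1]$, $i\in\Z$. If $C_{n-1}$ is concave on these intervals, so is $G_n$. For $x\in[i,i+1]$, the minimum of $G_n$ on $[x,x+B]$ is then the least of $G_n(x),G_n(i+1),\dots,G_n(i+B),G_n(x+B)$. Thus $C_n$ is concave on $[i,i+1]$, and for integer $x$ the minimum is attained at an integer. The claim follows by induction, and by passing to the limit if $n=\infty$.
\end{proof}

Let $Q_n(x)$ be the smallest optimal order quantity at $x$, and let
\[
\Omega_n(x)\triangleq G_n(x)-K-\min_{x\le y\le x+B}G_n(y)
\]
be the advantage of ordering. Then $Q_n(x)>0$ if and only if $\Omega_n(x)>0$. An order is \emph{saturated} if it equals $B$.

\begin{definition}
The \emph{continuous order property} holds in period $n$ if $Q_n(x')>0$ implies $Q_n(x)>0$ for all $x<x'$. It \emph{fails strictly} if $\Omega_n(x)<0<\Omega_n(x')$ for some $x<x'$.
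\end{definition}
A strict failure cannot be removed by breaking ties differently.

\section{A sharper form of the known properties}\label{sec:band}

Let $\iota\triangleq1$ in the integer model and $\iota\triangleq0$ in the real model, and put
\[
\gamma_g(x)\triangleq\sup_{0<a\le B}\frac{g(x)-g(x+a)-K}{a}.
\]
Note that $\Omega_n(x)>0$ if and only if $\gamma_{G_n}(x)>0$.

\begin{definition}
A function $g$ is \emph{sharply $(K,B)$-convex} if
\begin{enumerate}[(i)]
\item $(g(y)-g(y'))/(y'-y)\ge\gamma_g(x)$ whenever $y<y'\le x+\iota$;
\item $(g(y)-g(y+B)-K)/B\ge\gamma_g(x)$ whenever $y+B\le x+\iota$.
\end{enumerate}
\end{definition}

For $\iota=0$ these are the conditions of \cite{GS} and \cite{Chen}, called $(K,B)$-convexity by \cite{RCT}. For $\iota=1$ they reach one unit further. That unit is needed for an exact characterisation, so we give a full proof.

\begin{lemma}\label{lem:band}
Let $G$ be Lipschitz and sharply $(K,B)$-convex, with $G(y)\to\infty$ as $y\to\infty$. Define $C$ from $G$ as in \eqref{eq:dp}, and let $\bar s\triangleq\iota+\sup\{x\mid\gamma_G(x)>0\}$. Then $\bar s<\infty$, and
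\begin{enumerate}[(a)]
\item $C=G$ on $[\bar s,\infty)$, while on $(-\infty,\bar s]$ the function $G$ is strictly decreasing and $C$ is nonincreasing;
\item ordering $B$ is optimal at every $y\le\bar s-B$, and uniquely so in the integer model;
\item $\gamma_C(x)\le\gamma_G(x+B)^+$ for all $x$;
\item $C$ is sharply $(K,B)$-convex.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (i), $G$ is strictly decreasing up to $\bar s$, which forces $\bar s<\infty$. We have $\gamma_G\le0$ on $[\bar s,\infty)$; in the real model this holds at $\bar s$ because $\{\gamma_G>0\}$ is open. Hence $C=G$ on $[\bar s,\infty)$. For $x\le\bar s$, the minimum of $G$ on $[x,x+B]$ is its minimum on $(-\infty,x+B]$, which is nonincreasing in $x$.

(b) This follows from (a) and (ii), using continuity at $y=\bar s-B$ in the real model.

(c) Let $0<a\le B$, and let $z$ be an optimal post-order level from $x+a$. If $z\le x+B$, then $C(x)\le K+G(z)\le K+C(x+a)$. Otherwise $C(x+a)=K+G(z)$ and $0<z-x-B\le a$, so
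\[
C(x)-C(x+a)-K\le G(x+B)-G(z)-K\le a\,\gamma_G(x+B)^+ .
\]

(d) To prove (i) for $C$, split $[y,y']$ at $\bar s$, so that either $y\ge\bar s$ or $y'\le\bar s$. In the first case $x\ge\bar s$, and the inequality is inherited from $G$. In the second case it follows from (a) if $\gamma_C(x)\le0$. If $\gamma_C(x)>0$, then (c) gives $x+B+\iota\le\bar s$. By (b), $C(y)-C(y')=G(y+B)-G(y'+B)$, and we apply (i) for $G$ at $x+B$, followed by (c).

To prove (ii) for $C$, suppose first that $y+B\le\bar s$. By (b), then (ii) for $G$, and then (c),
\[
C(y)-C(y+B)-K=G(y+B)-C(y+B)\ge[G(y+B)-G(y+2B)-K]^+\ge B\gamma_C(x).
\]
Now let $y+B>\bar s$. Then $x\ge\bar s$, so $\gamma_C(x)=\gamma_G(x)\le0$ and $C(y+B)=G(y+B)$. If $C(y)=G(y)$, the inequality is inherited from $G$. Otherwise $C(y)=K+G(S)$ for some $S\in(y,y+B]$, and (i) gives
\[
C(y)-C(y+B)-K=G(S)-G(y+B)\ge(y+B-S)\gamma_G(x)\ge B\gamma_C(x).\qedhere
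\]
\end{proof}

\begin{lemma}
$G_n$ is sharply $(K,B)$-convex for every $n\le\infty$.
\end{lemma}
\begin{proof}
For fixed $a$, conditions (i) and (ii) say that the downward slope of $g$ on $[x,x+a]$ exceeds that on a chord further to the left by at most $K/a$ and $K/a-K/B$, respectively. Both allowances are nonnegative. The conditions are therefore preserved by translating, averaging, multiplying by $\alpha$, adding a convex function, and taking pointwise limits. Use induction and Lemma~\ref{lem:band}(d).
\end{proof}

From now on, $\bar s$ denotes the level that Lemma~\ref{lem:band} associates with $G_n$.

\section{The interrupted multi-$(s,S)$ policy}\label{sec:policy}

In this section and the next we work in the integer model.

\begin{definition}\label{def:policy}
Let $m\ge1$ and $r_1=-\infty$, and let the integers $r_k,s_k,S_k$ satisfy
\[
s_1<r_2\le s_2<\dots<r_m\le s_m<S_1,\qquad r_k\le S_k-B\le s_k\quad(k=1,\dots,m).
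\]
The associated \emph{interrupted multi-$(s,S)$ policy} is
\[
Q(x)=\begin{cases}\min\{S_k-x,B\}& r_k\le x\le s_k,\quad k=1,\dots,m,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

If $r_{k+1}=s_k+1$ for all $k$, this is the modified multi-$(s,S)$ policy of \cite{RCT}. If $m=1$, it is the modified $(s,S)$ policy.

\begin{lemma}\label{lem:local}
A map $Q:\Z\to\{0,\dots,B\}$ is an interrupted multi-$(s,S)$ policy if and only if $s\triangleq\max\{x\mid Q(x)>0\}$ exists and
\begin{enumerate}
\item[(P1)] $Q(x)=B$ for all $x\le s-B+1$;
\item[(P2)] $0<Q(x)<B$ implies $Q(x-1)=Q(x)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Definition~\ref{def:policy}, (P1) follows from $s_m<S_1\le s_1+B$, and (P2) from $r_k\le S_k-B$. Conversely, cut $\{Q>0\}$ into maximal runs of consecutive levels that consist of saturated orders followed by zero or more unsaturated ones. By (P2), every run contains a saturated order. Call the $k$th run $[r_k,s_k]$ and its last saturated level $S_k-B$. Then (P2) gives the formula for $Q$, and (P1) gives $S_1>s_m$.
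\end{proof}

\begin{theorem}\label{thm:char}
Fix an integer capacity $B\ge1$.
\begin{enumerate}[(a)]
\item For every instance and every $n\le\infty$, either $Q_n\equiv0$ or $Q_n$ is an interrupted multi-$(s,S)$ policy.
\item For every interrupted multi-$(s,S)$ policy $Q$, there are an integer $c$ and an undiscounted finite horizon instance, with finitely supported demands, in which $Q(x-c)$ is the unique optimal first-period order at every level $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose $Q_n\not\equiv0$. Then $s=\bar s-1$, and (P1) is Lemma~\ref{lem:band}(b). Let $0<Q_n(x)<B$ and $S=x+Q_n(x)$. Then $S\le x-1+B$, and $S$ is the smallest minimiser of $G_n$ on $[x,x+B]$. By Lemma~\ref{lem:band}(a), $G_n(x-1)>G_n(x)>K+G_n(S)$. Hence $Q_n(x-1)=S-x+1$, which is (P2).

(b) The instance is constructed in Appendix~\ref{app:real}.
\end{proof}

\begin{corollary}\label{cor:count}
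The largest possible number of separate ordering intervals is $\lceil B/2\rceil$. Up to translation, the number of nonzero policies $Q_n$ that occur is the Fibonacci number $F_{2B-1}$, where $F_1=F_2=1$. Exactly $2^{B-1}$ of them have the continuous order property.
\end{corollary}
\begin{proof}
Record whether the order is saturated, unsaturated or absent at each of the $B-1$ levels $s-B+2,\dots,s$. The only restrictions on this word are that ``unsaturated'' never follows ``absent'' and that the last letter is not ``absent.'' This gives the first and last claims. Let $x_j$ and $y_j$ count the words of length $j$ that obey the first restriction and end with and without an order, respectively. Then $x_0=1$, $y_0=0$, $x_{j+1}=2x_j+y_j$ and $y_{j+1}=x_j+y_j$. Hence $x_j=F_{2j+1}$.
\end{proof}

\section{When the continuous order property holds}\label{sec:pos}

Let $\Delta g(x)\triangleq g(x)-g(x+B)$ and $\psi(g)\triangleq\sup_x[\Delta g(x+1)-\Delta g(x)]^+$. Monotonicity of such differences is the idea behind the threshold result of \cite{GT}. Call $g$ \emph{unimodal} if, for some $S\in\Z\cup\{-\infty\}$, it is nonincreasing up to $S$ and nondecreasing from $S$ on.

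\begin{lemma}\label{lem:psi}
(a) If $\psi(G_n)=0$, the continuous order property holds in period $n$. (b) If $G_n$ is unimodal, then $\psi(C_n)\le\psi(G_n)$.
\end{lemma}
\begin{proof}
(a) If $Q_n(x)=0<Q_n(x+1)$, then $Q_n(x+1)=B$ by (P2). Hence $\Delta G_n(x)\le K<\Delta G_n(x+1)$, a contradiction.

(b) Drop the index $n$ and put $\underline G(x)\triangleq\min_{[x,x+B]}G$. We have
\[
\Delta C(x)=A(x)+\Omega(x+B)^+,\qquad A(x)\triangleq\min\{\Delta G(x),\,K+\underline G(x)-G(x+B)\}.
\]
Now $\underline G(x)$ equals $G(x+B)$, $G(S)$ and $G(x)$ on the ranges $x\le S-B$, $S-B\le x\le S$ and $x\ge S$, respectively. It follows that each of $A$ and $\Omega^+$ rises by at most $\psi(G)$ in one step. If $\Omega(x+1+B)>0$, then $A(x)=A(x+1)=K$ by Lemma~\ref{lem:band}(b). Otherwise $\Omega(x+1+B)^+\le\Omega(x+B)^+$. In both cases at most one of the two terms rises.
\end{proof}

\begin{corollary}\label{cor:small}
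The continuous order property holds if $n\le2$ or $B\le2$.
\end{corollary}
\begin{proof}
Since $G_1$ is convex, $\psi(G_1)=\psi(C_1)=0$, and hence $\psi(G_2)=0$. The case $B\le2$ follows from Corollary~\ref{cor:count}.
\end{proof}

\cite{Wijngaard} is credited with optimality of the modified $(s,S)$ policy in special cases, exponential demand among them; we have not been able to consult that report. The next result requires only that the demand probabilities be monotone.

\begin{theorem}\label{thm:pos}
Let demand be i.i.d.\ with probabilities $f_j=\Pr\{d=j\}$ satisfying $f_1\ge f_2\ge\cdots$. Let $n=\infty$ and $\alpha<1$. Then, for all $K$, $B$, $h$ and $p$, either it is optimal never to order or a modified $(s,S)$ policy is optimal.
\end{theorem}
\begin{proof}
Assume $\bar s>-\infty$. Let $g(y)\triangleq G(y)-G(y+1)$, and define $c$ and $l$ from $C$ and $L$ in the same way. Let $S$ be the smallest integer with $g(S)\le0$. By Lemma~\ref{lem:band}(a), $S$ exists, $S\ge\bar s$, $c\ge0$ below $S$, and $c=g$ from $S$ on. For $y\ge S$, Eq.~\eqref{eq:dp} gives
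\[
(1-\alpha f_0)\,g(y)=\Big[l(y)+\alpha\sum_{x<S}f_{y-x}\,c(x)\Big]+\alpha\sum_{S\le x<y}f_{y-x}\,g(x).
\]
The bracket is nonincreasing in $y$, because $L$ is convex and $f_1\ge f_2\ge\cdots$. At $y=S$ it equals $(1-\alpha f_0)g(S)\le0$. By induction, $g(y)\le0$ for all $y\ge S$, so $G$ is unimodal.

By \eqref{eq:dp} and Lemma~\ref{lem:psi}(b), $\psi(G)\le\alpha\psi(C)\le\alpha\psi(G)$. As $\psi(G)$ is finite by \eqref{eq:lip}, it is zero. By Lemma~\ref{lem:psi}(a), one orders exactly at the levels $x<\bar s$. By unimodality, one orders up to $\min\{S,x+B\}$.
\end{proof}

\section{Counterexamples}\label{sec:neg}

We begin with an instance that can be checked by hand. By Corollary~\ref{cor:small}, its horizon and its capacity are both the smallest possible.

\begin{example}
Let $n=B=3$, $K=p=4$ and $h=\alpha=1$. Let $d_2=d_1=2$, and let $d_3$ be $0$ with probability $0.91$ and $6$ with probability $0.09$. If $d_3=6$ and $y\le4$, no stock is ever left over, so the cost is affine in $y$ with slope $-12$. Thus $G_3(y)=0.91(y+C_2(y))-1.08y+c$ for $0\le y\le4$ and a constant $c$.
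\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$y$&0&1&2&3&4\\
\midrule
$G_2(y)$&16&8&4&5&2\\
$C_2(y)$&8&6&4&5&2\\
$G_3(y)-c$&7.28&5.29&3.30&4.04&1.14\\
\bottomrule
\end{tabular}
\end{center}
Hence $\Omega_3(0)=-0.02$ and $\Omega_3(1)=0.15$, a strict failure.
\end{example}

In the remainder of this section demand is i.i.d. Given thresholds $n_0$ and $\alpha_0<1$, we consider two settings:
\begin{enumerate}
\item[(U)] $\alpha=1$, and $n\ge n_0$ is odd;
\item[(D)] $n=\infty$, and $\alpha_0\le\alpha<1$.
\end{enumerate}
A failure in setting (U) is also present in every longer horizon, in the period with $n$ periods to go.

\subsection{A limiting recursion}

Let demand be $\mu+N$ with $\mu$ large, and let $B\approx2\mu+1$ and $h=1/\mu$. At a level $\mu+\xi$ there are three sensible actions. One can wait, order up to $2\mu$ plus an ample safety stock, or order $B$. The quantities $A_0$, $A_1$ and $A_2$ below turn out to be their limiting relative costs.

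Let $N$ have all exponential moments and satisfy $\E N<1/2$. Let $N'$ be an independent copy, and put $Z\triangleq1-N-N'$ and $\lambda(\xi)\triangleq p\,\E(N-\xi)^+$. Given $J\ge0$, put $K\triangleq J+1$ if $\alpha=1$, and $K\triangleq((1+\alpha)J+1)/\alpha$ if $\alpha<1$. For a function $u$, let $\Phi(\xi)\triangleq\alpha\,\E\,u(\xi-N)$ and
\begin{align*}
A_0(\xi)&\triangleq\lambda(\xi)+\alpha\,\E\min\{J,\Phi(\xi+1-N)\},\\
A_1&\triangleq(1-\alpha)K+1+\alpha J,\\
A_2(\xi)&\triangleq(1-\alpha)K+2+\alpha\,\E\,\Phi(\xi+1-N).
\end{align*}
Define $\mathcal Tu\triangleq\min\{A_0,A_1,A_2\}$. Since $\E Z>0$, we can fix $\vartheta>0$ with $\varrho\triangleq\E e^{-\vartheta Z}<1$. Let $\mathcal U$ be the complete metric space of nonnegative nonincreasing functions with $\|u\|\triangleq\sup_\xi e^{\vartheta\xi}|u(\xi)|<\infty$. Note that $\lambda\in\mathcal U$.

\begin{lemma}\label{lem:fix}
$\mathcal T$ is a contraction on $\mathcal U$. Its fixed point $u$ satisfies $u\le A_1$ and $\|u\|\le\|\lambda\|/(1-\varrho)$. For each $\xi$, the value $u(\xi)$ is continuous in $(\alpha,J)\in(0,1]\times[0,\infty)$.
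\end{lemma}
\begin{proof}
The operator preserves nonnegativity and monotonicity. Moreover,
\[
\mathcal Tu(\xi)\le\lambda(\xi)+\E\,u(\xi+Z),\qquad|\mathcal Tu-\mathcal Tu'|(\xi)\le\E\,|u-u'|(\xi+Z).
\]
This gives the contraction, with modulus $\varrho$, and the bounds. The iterates $\mathcal T^j0$ converge at a rate independent of $(\alpha,J)$. Each of them is pointwise continuous in $(\alpha,J)$ by dominated convergence, since $(1-\alpha)K$ is continuous.
\end{proof}

For the rest of this section, $u$ is the fixed point for $\alpha=1$, and $A_0,A_1,A_2$ are computed from it. Put $\omega\triangleq A_0-\min\{A_1,A_2\}$. The next lemma, proved in Appendix~\ref{app:limit}, links $\omega$ to the inventory problem.

\begin{lemma}\label{lem:transfer}
Fix $N$, $p$, $J$ and a finite set $\Xi$ on which $\omega\ne0$. There are $n_0$ and $\alpha_0<1$ with the following property. Fix $(n,\alpha)$ as in (U) or (D), and let $K$ be as above. Let instance $k$ of the real model have i.i.d.\ demand $\mu_k+N_k$, holding cost $1/\mu_k$, penalty $p$ and capacity $2\mu_k+\epsilon_k$. Suppose that $\mu_k\to\infty$, that $\epsilon_k\to1$, and that the $N_k$ are uniformly integrable and converge to $N$ in distribution. Then, whenever $\xi_k\to\xi\in\Xi$,
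\begin{enumerate}[(a)]
\item $G_n(\mu_k+\xi_k)$ stays bounded, and $\Omega_n(\mu_k+\xi_k)$ has the sign of $\omega(\xi)$ for all large $k$;
\item if $A_0(\xi)>A_1$, there is an integer $R$ with $K+G_n(2\mu_k+R)<G_n(\mu_k+\xi_k)$ for all large $k$.
\end{enumerate}
\end{lemma}

To study $\omega$, put $w\triangleq u-J$ and
\[
\Gamma(\xi)\triangleq\E\,w(\xi-N),\qquad P(\xi)\triangleq\E\,\Gamma^+(\xi+1-N),\qquad M(\xi)\triangleq\E\,\Gamma^-(\xi+1-N).
\]
Then $A_0-J=\lambda-M$, $A_1-J=1$ and $A_2-J=2+P-M$. Therefore
\begin{equation}\label{eq:w}
w=\min\{\lambda-M,\;1,\;2+P-M\},\qquad\omega=\lambda-\min\{1+M,\;2+P\}.
\end{equation}
The functions $w$, $\Gamma$ and $P$ are nonincreasing and at most $1$.

We shall use $J$ as a tuning parameter. For fixed $\xi$, both $w(\xi)$ and $M(\xi)$ are continuous in $J$. At $J=0$ we have $w(\xi)\ge0$ and $M(\xi)=0$. As $J\to\infty$, we have $w(\xi)\to-\infty$ and $M(\xi)\to\infty$, because the bound on $\|u\|$ does not depend on $J$. Hence \emph{$J$ can be chosen to give $w(\xi)$ any prescribed negative value, or to give $M(\xi)$ any prescribed positive value}.

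\subsection{Arbitrary ordering regions}

By Theorem~\ref{thm:char}(a), a nonempty ordering region is bounded above and contains a left half-line. Stationarity imposes no further restriction on its shape.

\begin{theorem}\label{thm:sets}
Let $O\subset\Z$ be bounded above and contain a left half-line. There are $n_0$ and $\alpha_0<1$ such that, for each $(n,\alpha)$ as in (U) or (D), some instance of the integer model with i.i.d.\ finitely supported demand has $\Omega_n>0$ on a translate of $O$ and $\Omega_n<0$ at all other levels.
\end{theorem}
\begin{proof}
Translate $O$ so that it contains all negative integers, and choose $m\ge0$ with $\max O\le m$. For $0\le i\le m$, let $e_i=1$ if $i\in O$ and $e_i=-1$ otherwise. Take a large integer $q$ and put $p\triangleq2/(q-m-\frac12)$. Let $N$ take values in $\{0,2,3,\dots,m+2\}$, with
\[
\Pr\{N\ge i+2\}=p\,(m+\tfrac12-i-\tfrac14e_i)\qquad(0\le i\le m).
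\]
These numbers are positive and decreasing in $i$. For large $q$ they define a law with $\Pr\{N>0\}\le\frac13$ and $\E N<\frac14$. For $i\le q$,
\[
\lambda(i-q)=2+p\,(m+\tfrac12-i+\E N).
\]
Choose $J$ so that $w(-q)=-\frac12$.

\emph{The sign of $\omega$.} Since $N\ge0$, we have $\Gamma\ge-\frac12$ on $(-\infty,-q]$. For integers $i\le-1$ this gives $M(i-q)\le\frac12$, while $\lambda(i-q)\ge2$. Thus $A_0(i-q)$ and $A_2(i-q)$ both exceed $A_1$. Hence $w(i-q)=1$ and $\Gamma(i-q)=1$ for $i\le-1$.

For integers $i\ge0$ we have $w(i-q)\le-\frac12$, so $\Gamma(i-q)\le-\frac12\cdot\frac23+\frac13=0$. It follows that $P(i-q)=\Pr\{N\ge i+2\}$. Since $w(i-q)<1$, the sign of $\omega(i-q)$ is that of $A_0-A_2=\lambda-2-P$. This quantity equals $p(\E N+\frac14e_i)$ for $0\le i\le m$, and it is negative for $i>m$. So $\omega(i-q)$ is positive for $i\in O$ and negative for $i\notin O$.

\emph{The inventory problem.} Take demand $\mu+N$, $h=1/\mu$ and $B=2\mu+1$, with $\mu$ a large integer. Put $x_0\triangleq\mu-q-1$ and $x_1\triangleq\mu+m+2$. By Lemmas~\ref{lem:int} and~\ref{lem:transfer}, $\Omega_n(x)$ has the sign of $\omega(x-\mu)$ at all integers $x\in[x_0,x_1]$. It remains to treat the levels outside this range.

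Let $x\ge x_1$. Here $L$ has slope $h$, and $x-d+B\ge x_1$ for every demand value $d$. If $\Omega_{t-1}\le0$ on $[x_1,\infty)$, or if $t=1$, then Lemma~\ref{lem:band}(c) gives
\[
G_t(x)-G_t(x+a)\le-ha+\alpha K\qquad(1\le a\le B).
\]
By induction this holds for all $t$, and hence for $t=\infty$. So $\Omega_n(x)<0$.

Let $x<x_0$. We have $x_0<\bar s$, so $G_n(x)>G_n(x_0)$. Take $R$ from Lemma~\ref{lem:transfer}(b), applied at $\xi=-q-1$. If $x\ge R$, ordering up to $2\mu+R$ is feasible and strictly better than waiting. If $\bar s-B<x<R$, the level $x_0$ can be reached, and $K+G_n(x_0)$ is bounded in $\mu$, whereas $G_n(x)\ge p(\mu-R)$. If $x\le\bar s-B$, Lemma~\ref{lem:band}(b) applies. In each case $\Omega_n(x)>0$ for large $\mu$.
\end{proof}

\subsection{Poisson, normal, gamma and lognormal demand}

\begin{lemma}\label{lem:gauss}
Let $N$ be standard normal. There are $p$, $J$ and $\xi_1$ with $\omega(\xi_1)<0<\omega(\xi_1+20)$.
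\end{lemma}
\begin{proof}
Let $\delta\triangleq\frac1{10}\Pr\{N\ge20\}$ and $p\triangleq\delta/40$. Choose $\xi_1$ with $\lambda(\xi_1)=2+2\delta$, and then $J$ with $M(\xi_1)=4$.

By \eqref{eq:w}, $w(\xi_1)\le-1$. As $w$ is nonincreasing and at most $1$, this gives $\Gamma\le0$ on $[\xi_1,\infty)$. Hence $P(\xi_1+20)\le\Pr\{N>21\}\le\delta/2$. Since $\lambda$ is $p$-Lipschitz,
\[
\omega(\xi_1+20)\ge2\delta-20p-\delta/2=\delta .
\]

It remains to show that $P(\xi_1)\ge3\delta$, for then $\omega(\xi_1)\le-\delta$. Let $F(\xi)\triangleq\E\,w^-(\xi+Z)$, a nondecreasing function. Jensen's inequality gives $M\le F$. Moreover,
\begin{equation}\label{eq:PM}
P(\xi)-M(\xi)=\E\,w^+(\xi+Z)-F(\xi),
\end{equation}
so $F(\xi_1)\le1+M(\xi_1)=5$. On $(-\infty,\xi_1]$ we have $\lambda\ge2$, so \eqref{eq:w} gives
\begin{equation}\label{eq:wF}
w\ge\min\{1,\,2-F\}.
\end{equation}
The variable $Z$ is normal with mean $1$ and variance $2$. At points $\xi+z$ with $z\ge0$, the ratio of the density of $\xi-6+Z$ to that of $\xi+Z$ is $e^{-3z-6}<1/100$. Splitting the expectation at $\xi$, we obtain for $\xi\le\xi_1$
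\[
F(\xi-6)\le w^-(\xi)+F(\xi)/100\le(F(\xi)-2)^++F(\xi)/100 .
\]
Thus $F(\xi_1-6)\le3.05$, $F(\xi_1-12)\le1.1$ and $F(\xi_1-18)\le0.02$. By \eqref{eq:wF}, $w=1$ on $(-\infty,\xi_1-18]$. By \eqref{eq:PM}, $P(\xi_1-19)\ge\frac12-0.02$. On the other hand,
\[
P(\xi_1-19)\le\Gamma^+(\xi_1-19)+\Pr\{N>1\}\le\Gamma^+(\xi_1-19)+0.16 .
\]
Hence $\Gamma(\xi_1-19)\ge0.3$, and $P(\xi_1)\ge0.3\Pr\{N\ge20\}=3\delta$.
\end{proof}

\begin{theorem}\label{thm:clt}
There are $n_0$ and $\alpha_0<1$ with the following property. Let $D_k$ have standard deviation $\sigma_k\in(0,\infty)$. Suppose that $\E D_k/\sigma_k\to\infty$ and that $(D_k-\E D_k)/\sigma_k$ converges in distribution to the standard normal law. Then, for each $(n,\alpha)$ as in (U) or (D) and all large $k$, there are $K$, $B$, $h$ and $p$ for which the continuous order property fails strictly under i.i.d.\ demand $D_k$. If the $D_k$ are nonnegative integers, this holds in the integer model.
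\end{theorem}
\begin{proof}
Measure stock in units of $\sigma_k$, so that $\mu_k=\E D_k/\sigma_k$ and $N_k=(D_k-\E D_k)/\sigma_k$. The $N_k$ are uniformly integrable because their second moments equal $1$. Apply Lemma~\ref{lem:transfer} with the data of Lemma~\ref{lem:gauss} and $\Xi=\{\xi_1,\xi_1+20\}$.

If the $D_k$ are integers, then $\sigma_k\to\infty$, since the limit law is continuous. Rounding the capacity and the two levels to integers therefore changes them by $o(1)$ in the new units, which Lemma~\ref{lem:transfer} allows. Lemma~\ref{lem:int} completes the proof.
\end{proof}

\begin{corollary}
In both settings, the continuous order property fails strictly, for suitable costs and capacity, under i.i.d.\ Poisson demand with any sufficiently large mean. The same holds under i.i.d.\ normal, gamma or lognormal demand with any sufficiently small positive coefficient of variation.
\end{corollary}

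In particular, neither stationarity nor log-concavity of demand guarantees the property, even when both are assumed.

\section{Conclusions}\label{sec:concl}

For integer demand, the nonzero optimal policies of the capacitated problem with a fixed cost are, up to translation, exactly the interrupted multi-$(s,S)$ policies. This completes the conditional description given by \cite{RCT}. The conjecture of \cite{GS} is false even for i.i.d.\ demand from the standard families. In the stationary discounted problem it is true, with a single pair $(s,S)$, when the demand probabilities are nonincreasing on the positive integers.

Theorem~\ref{thm:clt} is an existence result, and its proof produces extremely large parameters. It is thus compatible with the empirical finding of \cite{RCT} that violations are rare in practice. We have not determined the smallest Poisson mean at which the discounted infinite horizon problem admits a violation; Theorems~\ref{thm:pos} and~\ref{thm:clt} show only that no violation occurs for means up to $2$ and that violations occur for all large means. We have also not treated the average cost criterion, or the finite horizon analogue of Theorem~\ref{thm:pos}.

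\begin{appendices}

\section{Proof of Theorem \ref{thm:char}(b)}\label{app:real}

Translate $Q$ so that its largest ordering level is $-1$. Let
\[
\mathcal F\triangleq\{0\le z<B\mid Q(z-B)=B\},\qquad\mathcal H\triangleq\{0\le z<B\mid Q(z-B)=0\}.
\]
By (P1), $0\in\mathcal F$. For $0\le z<B$, let $\pi(z)\triangleq\max\{f\in\mathcal F\mid f\le z\}$. By (P2), for $-B\le x<0$,
\begin{equation}\label{eq:pattern}
Q(x)=\begin{cases}\pi(x+B)-x&\text{if }\mathcal H\cap(\pi(x+B),x+B]=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $1/\theta$ be a large integer. Constants in $O(\cdot)$ depend only on $B$. Take $K=\alpha=1$, $p=\theta^2$, $h=\theta^6$ and $n=\theta^{-3}+1$, with the following demands.
\begin{itemize}
\item In periods $n-2,\dots,1$, demand is zero.
\item In period $n-1$, demand is $2B+X$. Here $X$ equals each $f\in\mathcal F\setminus\{0\}$ with probability $\theta^2$, and is zero otherwise.
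\item In period $n$, demand equals each $j\in\mathcal H$ with probability $\theta^4$, equals $(n+3)B$ with probability $\theta^6$, and is zero otherwise.
\end{itemize}
Write $G(y)\triangleq G_{n-1}(y+2B)$, $C(y)\triangleq C_{n-1}(y+2B)$, $\widetilde G(y)\triangleq G_n(y+2B)$ and $\tau(x)\triangleq\lceil x^-/B\rceil$.

\paragraph{The periods without demand.}
Clearly $C_{n-2}(x)=(n-2)hx$ for $x\ge0$. Let $-3B\le x<0$. Placing fewer than $\tau(x)$ orders leaves a backlog in every period, at a cost of at least $(n-2)p>3$. Clearing the backlog as fast as possible costs $\tau(x)+O(\theta^2)$, and exactly $1$ if $x\ge-B$. Hence $C_{n-2}(x)=\tau(x)+O(\theta^2)$, with $C_{n-2}(x)=1$ on $[-B,-1]$.

\paragraph{Period $n-1$.}
We have $G(y)=\E[\ell(y-X)+C_{n-2}(y-X)]$. Therefore $G=\tau+O(\theta^2)$ on $[-2B,B-1]$, and the same is true of $C$. More precisely, since $(n-1)h=\theta^3$,
\[
G(y)=\begin{cases}\Pr\{X>y\}+\theta^3y+O(\theta^4)&0\le y<B,\\
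1+\Pr\{X>y+B\}+\theta^2|y|+O(\theta^4)&-B\le y<0.\end{cases}
\]
So for $0\le z<B$ the minimiser of $G$ on $[0,z]$ is $\pi(z)$, and every other point of $[0,z]$ is worse by at least $\theta^3/2$. For $-B\le x<0$ we have $G(x)-1-G(\pi(x+B))\ge\theta^2-O(\theta^3)>0$. Hence
\[
C(x)=1+G(\pi(x+B))\qquad(-B\le x<0).
\]
The function $\ell+C_{n-2}$ is nonnegative, nondecreasing on $[0,\infty)$, and at most $2$ on $[-B,0]$. Thus $G(y)-G(y')\le O(\theta^2)$ for all $0\le y<y'$, and so $C=G$ on $[0,\infty)$.

\paragraph{Period $n$.}
Let $-B\le x<0$ and $x<z\le x+B$. After the demand $(n+3)B$ the backlog can never be cleared, so on this event the cost is affine in the level, with slope $-np=-\theta^{-1}-\theta^2$. After any other demand there is no backlog at the end of period $n$, and the holding cost is $O(\theta^6)$. Therefore
\begin{align*}
\widetilde G(x)-\widetilde G(z)-1={}&\Pr\{d_n=0\}\,[C(x)-C(z)-1]\\
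&+\theta^4\sum_{j\in\mathcal H}[\tau(x-j)-\tau(z-j)-1]+\theta^5(z-x)+O(\theta^6).
\end{align*}
Every term of the sum is nonpositive. If $z\ne\pi(x+B)$, the first bracket is at most $-\theta^3/2$, so the whole expression is negative. If $z=\pi(x+B)$, the first bracket vanishes. The $j$th term of the sum is then $-1$ if $z<j\le x+B$ and $0$ otherwise. The expression is thus positive if $\mathcal H\cap(z,x+B]=\emptyset$ and negative if not. By \eqref{eq:pattern}, $Q(x)$ is the unique optimal order for $-B\le x<0$.

Now let $0\le x<z\le x+B$. The event $d_n=0$ contributes at most $O(\theta^2)$ to $\widetilde G(x)-\widetilde G(z)$. The other events have probability $O(\theta^4)$, and on them the cost is Lipschitz with constant $np=O(1/\theta)$. Hence $\widetilde G(x)-\widetilde G(z)<1$, and ordering at $x$ is strictly suboptimal. Finally, Lemma~\ref{lem:band}(b) shows that $B$ is the unique optimal order for $x\le-B$. This proves the claim with $c=2B$.\qed

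\section{Proof of Lemma \ref{lem:transfer}}\label{app:limit}

For now, fix either $\alpha=1$ and an odd $n\ge3$, or $\alpha<1$ and $n=\infty$. In both cases $\alpha K\ge1$. We write $\mu$ for $\mu_k$, and limits are taken as $k\to\infty$ unless stated otherwise.

By Skorokhod's theorem and uniform integrability, we may assume that $N_k\to N$ in $L^1$. By \eqref{eq:lip}, the functions $G_t$ and $C_t$ with $t\le n$ are Lipschitz uniformly in $k$. We use repeatedly that, if uniformly Lipschitz functions $\phi_k$ converge pointwise to $\phi$ and $\xi_k\to\xi$, then $\E\phi_k(\xi_k-N_k)\to\E\phi(\xi-N)$. In particular,
\[
L(\mu+\xi)\to\lambda(\xi),\qquad L(2\mu+\xi)\to1,\qquad L(3\mu+\xi)\to2.
\]

Let $c_i\triangleq\alpha K$ for even $i$ and $c_i\triangleq1$ for odd $i$. Put
\[
a_t\triangleq\sum_{2\le i\le t}\alpha^{i-2}c_i,\qquad b_t\triangleq1+\alpha a_{t-1}.
\]
These are the limiting costs of ordering in every second period, starting with stock for one period and for two periods, respectively. For $t\ge3$ we have $a_t=\alpha(K+b_{t-1})$. By the choice of $K$, we have $a_t-b_t=J$ when $\alpha=1$ and $t\ge2$ is even, and also when $\alpha<1$ and $t=\infty$.

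\begin{lemma}\label{lem:ample}
Let $2\le t\le n$.
\begin{enumerate}[(a)]
\item As $R\to\infty$, $\limsup_kG_t(\mu+R)\le a_t+o(1)$ and $\limsup_kG_t(2\mu+R)\le b_t+o(1)$.
\item If $y_k-2\mu\to-\infty$, then $\liminf G_t(y_k)\ge a_t$. If $y_k-3\mu\to-\infty$, then $\liminf G_t(y_k)\ge b_t$. Moreover, $\liminf G_t(3\mu/2)\ge a_t+\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof we count periods forwards.

(a) From $\mu+R$, order $2\mu$ in periods $2,4,\dots$; from $2\mu+R$, do so in periods $3,5,\dots$. If an order falls in the last period, order only $\mu$. The stock at the end of period $i$ is then $R$ or $\mu+R$, minus the sum of $i$ independent copies of $N_k$. The limiting cost exceeds $a_t$, respectively $b_t$, by at most
\[
\sum_{i\le t}\alpha^{i-1}p\,\E\big(N^{(1)}+\dots+N^{(i)}-R\big)^+,
\]
where the $N^{(i)}$ are independent copies of $N$. This tends to $0$ as $R\to\infty$, by dominated convergence.

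(b) Let $y_k-j\mu\to-\infty$ with $j\in\{2,3\}$. Fix a finite $T$ with $2\le T\le t$, and consider the event that the first $T$ noise terms are at most $R$ in absolute value. Fix $R'$ with $\alpha^TpR'\ge a_T+b_T+1$. We bound the cost of any policy on each path in this event. We may assume that no backlog in the first $T$ periods exceeds $R'$, since such a backlog alone costs more than the bounds we shall prove.

Let $\nu_i$ be the number of orders in periods $2,\dots,i$. The bound on the backlog gives
\[
(j+2\nu_i-i)\mu\ge j\mu-y_k-O(1)>0
\]
for large $k$, so $2\nu_i\ge i-j+1$. If no order is placed in period $i$, then at least $\mu-R-R'$ units were held at the end of period $i-1$, at an undiscounted cost of at least $1-o(1)$. The total cost is therefore at least
\[
\sum_{i=2}^T\alpha^{i-2}\big[1+(\alpha K-1)(\nu_i-\nu_{i-1})\big]-o(1),\qquad\nu_1=0.
\]
By summation by parts, this sum is smallest when each $\nu_i$ takes its least admissible value $\lceil(i-j+1)/2\rceil$. It then equals $a_T$ for $j=2$, and $b_T$ for $j=3$. If $y_k=3\mu/2$, an order is forced in period $2$, so the holding cost $\frac12-o(1)$ of period $1$ has not been counted and can be added. Now let $k\to\infty$, then $R\to\infty$, and finally $T\uparrow t$.
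\end{proof}

For $2\le t\le n$ and fixed $\xi$, Lemma~\ref{lem:ample} has three consequences:
\begin{align}
\min_{[\xi,\,\xi+B]}G_t&=\min\{a_t,\,G_t(2\mu+\xi+1)\}+o(1),\label{eq:m1}\\
\min_{[\mu+\xi,\,\mu+\xi+B]}G_t&=\min\{b_t,\,G_t(3\mu+\xi+1)\}+o(1),\label{eq:m2}\\
C_t(2\mu+\xi)&=G_t(2\mu+\xi)\quad\text{for large }k.\label{eq:m3}
\end{align}
The upper bounds in \eqref{eq:m1} and \eqref{eq:m2} follow from part (a). For the lower bounds, take minimisers $y_k$ and pass to a subsequence. If their distance from the right endpoint tends to infinity, part (b) applies. If it stays bounded, then \eqref{eq:lip} and $h\to0$ show that $G_t(y_k)$ is at least the value at the right endpoint, less $o(1)$. As for \eqref{eq:m3}, parts (a) and (b) give $G_t(3\mu/2)>G_t(\mu+R)$ for large $R$ and $k$. Hence no order is placed above $3\mu/2$, by Lemma~\ref{lem:band}(a).

\paragraph{A step of two periods.}
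Let $t\ge3$ be odd if $\alpha=1$, and let $t=\infty$ if $\alpha<1$. Suppose that $C_{t-2}(\mu+\xi)-a_{t-2}\to u(\xi)$ for all $\xi$ and some function $u$, and form $\Phi,A_0,A_1,A_2$ from this $u$. By \eqref{eq:dp} and \eqref{eq:m3}, both $G_{t-1}(2\mu+\xi)$ and $C_{t-1}(2\mu+\xi)$ tend to $b_{t-1}+\Phi(\xi)$. Since $G_{t-1}(\xi)\ge L(\xi)\to\infty$, Eq.~\eqref{eq:m1} gives
\[
C_{t-1}(\xi)\to K+b_{t-1}+\min\{J,\Phi(\xi+1)\}.
\]
Apply \eqref{eq:dp} once more, and use $a_t=\alpha(K+b_{t-1})$ and $b_t=1+\alpha a_{t-1}$. This yields
\begin{equation}\label{eq:three}
G_t(\mu+\xi)\to a_t+A_0(\xi),\quad K+b_t=a_t+A_1,\quad K+G_t(3\mu+\xi+1)\to a_t+A_2(\xi).
\end{equation}
Together with \eqref{eq:m2}, we obtain
\begin{equation}\label{eq:step}
C_t(\mu+\xi)-a_t\to\mathcal Tu(\xi),\qquad\Omega_t(\mu+\xi)\to A_0(\xi)-\min\{A_1,A_2(\xi)\}.
\end{equation}
By the uniform Lipschitz bound, $\xi$ may be replaced on the left by any sequence $\xi_k\to\xi$.

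\paragraph{The undiscounted setting.}
We have $a_1=0$ and $C_1(\mu+\xi)\to u_1(\xi)\triangleq\min\{\lambda(\xi),K\}$, because ordering up to $\mu+R$ costs $K+\lambda(R)+o(1)$. By induction, \eqref{eq:three} and \eqref{eq:step} hold for $t=n$ with $u=\mathcal T^{(n-3)/2}u_1$. Since $u_1\in\mathcal U$, this function tends to the fixed point as $n\to\infty$.

\paragraph{The discounted setting.}
The functions $\xi\mapsto C_\infty(\mu+\xi)-a_\infty$ are uniformly Lipschitz. For fixed $\xi$ and large $k$ we have $0\le C_\infty(\mu+\xi)\le K+G_\infty(2\mu)$, and the right side is bounded in $k$ by Lemma~\ref{lem:ample}(a) and \eqref{eq:lip}. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges to a bounded function. By \eqref{eq:step}, this limit is a fixed point of $\mathcal T$. As $\alpha<1$, the operator $\mathcal T$ is also a contraction in the supremum norm, so the limit is the fixed point of Lemma~\ref{lem:fix}. Thus \eqref{eq:three} and \eqref{eq:step} hold with that fixed point, which tends pointwise to the one for $\alpha=1$ as $\alpha\uparrow1$.

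\paragraph{Conclusion.}
As $n\to\infty$, respectively $\alpha\uparrow1$, the quantities $A_0(\xi)$, $A_1$ and $A_2(\xi)$ in \eqref{eq:three} converge to those of the fixed point for $\alpha=1$. They depend only on $N$, $p$, $J$, $n$ and $\alpha$. Choose $n_0$ and $\alpha_0$ so that the finitely many strict inequalities at points of $\Xi$ are preserved. Part (a) of Lemma~\ref{lem:transfer} then follows from \eqref{eq:three} and \eqref{eq:step}, and part (b) from \eqref{eq:three} and Lemma~\ref{lem:ample}(a).\qed

\end{appendices}

\end{document}
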